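\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{remm}{Remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newcommand{\e}{\varepsilon}
\newcommand{\T}{\mathcal T}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}
\title{Cardy's Formula for the Flower Models:\\ \large All Parameters, All Domains and a Uniform Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\footnotesize {\bf Abstract:} Binder, Chayes and Lei proved Cardy's Formula for the flower models of Chayes and Lei under restrictions on the dimension of the boundary, on the discretization and on the parameter of the model. We remove all three, and obtain a power law error bound which is uniform over all lattice domains.}
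\end{quote}

\section{Introduction}

The purpose of this note is to prove Cardy's Formula for the correlated bond--triangular models of \cite{CL}, the \emph{flower models}, with no regularity assumption on the domain. The main theorem of \cite{BCL} gives the formula when $\partial\Omega$ has Minkowski dimension less than two and $\Omega$ is discretized by an interior or a sup--approximation. It also inherits the standing assumptions of \cite{CL}. The flowers must be arranged periodically with $60^\circ$ symmetry, and the parameter $s\in[0,1/3]$ must satisfy $s\le 3-2\sqrt2\approx0.17$, which is a condition for positive correlations.

Power law rates were obtained later in \cite{BCL2}, \cite{BR} and, for the site model $s=0$ in piecewise analytic domains, in \cite{MNW}. For $s>0$ the dimension assumption is still present in \cite{BR}, Theorem 6.10. For $s=0$, convergence under general Carath\'eodory approximation is proved in \cite{KS}. Recently, Cardy's Formula was proved for Voronoi percolation in fixed Jordan domains, without a rate \cite{OAI}.

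Let $R=(\Omega,a,b,c,d)$ be a simply connected domain with four prime ends in counterclockwise order. Put $\tau=e^{2\pi i/3}$, and let $\Phi$ map $(\Omega,a,b,c)$ conformally onto the triangle $\mathbf T$ with vertices $1,\tau,\tau^2$. Set
\[
C_0(R)=\frac{\Phi(d)-\tau^2}{1-\tau^2},\qquad \rho(R)=\operatorname{dist}(\Phi^{-1}(0),\partial\Omega).
\]
The first quantity is Carleson's form of Cardy's Formula. Our goal is Theorem \ref{main}. For every $s\in[0,1/3]$ and every periodic arrangement with $120^\circ$ symmetry, it shows that the crossing probability at spacing $\e$ satisfies
\[
|C_\e(R)-C_0(R)|\le C\,(\e/\rho(R))^{\kappa}
\]
for \emph{all} lattice domains, with $C$ and $\kappa>0$ independent of $R$. Without the symmetry, the same holds after a linear change of coordinates. Cardy's Formula for arbitrary domains and Carath\'eodory approximations follows (Corollary \ref{cara}).

The proof does not use the Cauchy--Riemann relations of \cite{CL}. We first show that a flower model has exactly the connectivities of fair site percolation on a random triangulation. There we study Smirnov's observable \cite{Sm}, in the form of \cite{KS}. From \cite{OAI} we take the notion of a rim, an orthogonality identity, the fields $U$ and $Q$, and the idea that $Q$ should be asymptotically proportional to displacement. The transport argument of that paper is replaced by an argument on a cylinder, which yields a power law. The resulting estimate is in $L^2$ and is conformally covariant, so the size of the boundary plays no role.

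\begin{remm}
We do not find the best exponent $\kappa$, nor do we compute the linear map for asymmetric arrangements. The full bond--triangular model described in \cite{CL}, in which every hexagon may split, lacks the color symmetry we need and is not treated.
\end{remm}

\section{Flowers as Triangulations}

Until the last section the lattice spacing is $\e=1$.

\begin{defn}[\cite{CL}]
Tile the plane by regular hexagons. A \emph{flower} is a hexagon, the \emph{iris}, together with its six neighbors, the \emph{petals}, numbered cyclically. An \emph{arrangement} is a family of disjoint flowers. All hexagons other than irises are independently blue or yellow with probability $1/2$. Given these colors, the irises are independent, with the following law. If the monochromatic runs of petals have lengths $(2,2,1,1)$ in cyclic order, the iris is blue or yellow with probability $1/2$. Otherwise it is blue or yellow with probability $(1-3s)/2$ each, and takes each of three split states with probability $s$. In these, a blue half touches petals $k,\dots,k+3$ and a yellow half touches petals $k+3,\dots,k+6$, where $k=1,3,5$.

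A \emph{lattice rectangle} is a Jordan domain made of hexagons, with four distinct midpoints of boundary edges $a,b,c,d$. As in \cite{CL}, flowers are not broken across the boundary: an iris whose flower is not contained in the domain counts as an ordinary hexagon. We write $C_\e(R)$ for the probability of a blue crossing from $ab$ to $cd$.
\end{defn}

Start from the triangular lattice of hexagon centers. Independently for each flower, with probability $3s$, delete the iris and triangulate the hole by one of the six \emph{zigzags}
\[
\{k\pm2,\,k\},\quad\{k,\,k+3\},\quad\{k+3,\,k+3\pm2\}\qquad(k=1,2,3),
\]
chosen uniformly. Call the resulting triangulation $\T$, and color its sites fairly and independently. We write $\mathbf P,\mathbf E$ for the law of the colors given $\T$, and $\mathbb P,\mathbb E$ for the joint law.

\begin{lemma}\label{zigzag}
Given the colors of the petals, their connections within a flower have the same law in the flower model and under $\mathbb P$. Hence the crossing probabilities of lattice rectangles agree.
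\end{lemma}
\begin{proof}
With at most two runs there is nothing to check. With four runs, exactly one color has its two runs joined. For the patterns $(3,1,1,1)$ and $(2,1,2,1)$, one color occupies just two petals. These are joined by exactly one of the three split states and by exactly two of the six zigzags. So in both models they are joined with probability $(1-3s)/2+s$. The pattern $(2,2,1,1)$ has a reflection which exchanges the colors and permutes the zigzags, so both models give $1/2$. Finally, for alternating petals, each split state and each zigzag joins one blue pair and the opposite yellow pair. In both models each of these three outcomes has probability $s$, and otherwise the iris is a fair site.
\end{proof}

The \emph{cell} of a site is its face in the barycentric dual of $\T$. A lattice rectangle is a union of cells. When necessary, discs and squares are replaced by Jordan unions of cells or of triangles within bounded distance, and length scales are assumed to exceed a constant. For a square or disc $B$, $kB$ denotes its concentric dilate, and $t\in B$ means that the triangle $t$ has its barycenter in $B$. Constants $C$ may depend on $s$ and on the arrangement. Everything in the next two sections remains valid after an orientation preserving linear map of the plane.

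\section{Rims and the Discrete Observable}

Let $\Gamma$ be a finite plane graph with degrees at most three, and take a uniform even subgraph. This is the family of disjoint loops separating the colors in a fair coloring of the faces. Following \cite{OAI}, a \emph{label} is a pair $\lambda=(L,O)$, where $L$ is one of the loops and $O$ is a component of the topological space $\Gamma\setminus L$. For functions of labels put $\langle X,Y\rangle=\mathbf E\sum_\lambda X(\lambda)\overline{Y(\lambda)}$.

At a vertex $t$ of degree three, number the edges $0,1,2$ counterclockwise. If $t\in L$ and the interior of edge $j$ lies in $O$, we call $t$ a \emph{tag} of $\lambda$ and set $Z_t(\lambda)=\tau^j$. Otherwise $Z_t(\lambda)=0$. Thus $\|Z_t\|\le1$, and $\|Z_t\|^2=3/4$ if three distinct faces meet at $t$. The next identity is proved in \cite{OAI} for duals of triangulations. We need it for all $\Gamma$.

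\begin{lemma}\label{orth}
If $t\ne u$, then $\langle Z_t,Z_u\rangle=0$.
\end{lemma}
\begin{proof}
Fix a cycle $L$ through $t$ and $u$ omitting edge $j$ at $t$ and edge $k$ at $u$. Suppose these edges lie in one component of $\Gamma\setminus L$. Adding, mod 2, a fixed path from $t$ to $u$ in that component is a bijection from the even subgraphs containing $L$ to the subgraphs containing $L$ which are odd exactly at $t,u$. In the latter, a third path joins $t$ to $u$. Conversely, such a third path puts the two edges in one component.

Summing over $L$, we see that $\langle Z_t,Z_u\rangle$ is proportional to a sum over the subgraphs, odd exactly at $t,u$, in which three disjoint paths join $t$ to $u$. A path from edge $j$ to edge $k$ contributes $\tau^{j-k}$. By planarity, $j+k$ is the same mod 3 for the three paths, so their contributions cancel.
\end{proof}

When $\Gamma$ is dual to a simple triangulation of the sphere, labels have the following description (\cite{OAI}, \S2). A blue \emph{rim} is an oriented simple cycle of blue sites, or a blue edge traversed in both directions, whose right side is not a single triangle and which has no \emph{bypass}. A bypass is a blue path joining two distinct sites of the cycle through its right side. Yellow rims are defined likewise. Labels correspond bijectively to rims. The tags are the triangles to the right of the edges of the rim, with edge $j$ dual to the rim edge. Their third vertices, the \emph{apexes}, lie in one cluster of the other color. We define rims in the same way in the plane and on a cylinder.

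We will also use the following fact.
\begin{itemize}
\item[$(*)$] Edges of a blue simple cycle whose apexes lie in one yellow cluster belong to one rim, and this rim does not enter the left side of the cycle.
\end{itemize}
Indeed, a single loop $L$ separates the two clusters. It lies to the right of the cycle, so all triangles on the left belong to one component of $\Gamma\setminus L$.

Write the side of a triangle $t$ dual to edge $j$, traversed clockwise, as $p_t\tau^j+q_t\tau^{-j}$. Then $|p_t|^2-|q_t|^2=\frac4{\sqrt3}\operatorname{Area}(t)$. As in \cite{OAI}, put
\[
U=\sum_tp_tZ_t,\qquad Q=\sum_tq_t\overline{Z_t},\qquad Q^B=\sum_{t\in B}q_t\overline{Z_t}.
\]
The total displacement along a rim is $U+Q$. In particular, $U=-Q$ for a rim in the plane.

Now let $\Omega$ be a Jordan union of cells, with marked boundary midpoints $a,b,c$. Let $\Gamma$ consist of the edges of these cells, together with an exterior vertex $\infty$ joined to $a,b,c$.

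\begin{lemma}\label{obs}
For every realization of $\T$ there is a Lipschitz function $f:\overline\Omega\to\mathbb C$ such that:
\begin{enumerate}
\item $f$ sends $a,b,c$ to $1,\tau,\tau^2$ and the three boundary arcs monotonically onto the sides of $\mathbf T$. For a midpoint $d$ on $ca$, $f(d)=\tau^2+(1-\tau^2)\mathbf P(ab\leftrightarrow cd)$.
\item $\int_\Omega|\nabla f|^2\le C$.
\item $\int_t\bar\partial f=2i\,q_t\langle\overline{Z_t},Z_\infty\rangle$ for every triangle $t\subset\Omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
The counterclockwise order at $\infty$ is $a,c,b$. For $m$ inside an edge of $\Gamma$, put $F(m)=4\langle\mathbf 1_{m\in O},Z_\infty\rangle$. Consider a uniform subgraph of $\Gamma\cap\overline\Omega$ which is odd exactly at $a,b,c,m$. Adding a path as in Lemma \ref{orth} shows that $F(m)$ is the mean of the variable equal to $1,\tau,\tau^2$ according as $m$ is linked to $a,b,c$. This is the observable of \cite{KS}. For $m=d$ on $ca$, these subgraphs are the interfaces of colorings with $ab,cd$ blue and $bc,da$ yellow. Then $d$ is linked to $a$ if there is a blue crossing, and to $c$ otherwise. The same holds cyclically, so $F$ has the boundary values in 1. We give it the values $1,\tau,\tau^2$ at the marks, which are its values on the three exterior edges.

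If $m_0,m_1,m_2$ lie on the edges at a vertex $t\neq\infty$, then
\begin{equation}\label{CR}
\sum_j\tau^jF(m_j)=4\langle Z_t,Z_\infty\rangle=0,\qquad\sum_j\tau^{-j}F(m_j)=4\langle\overline{Z_t},Z_\infty\rangle.
\end{equation}
Also, $F$ does not change across a vertex of degree two. By Bessel's inequality for the orthogonal family $(\overline{Z_t})$, the squared increments of $F$ have bounded sum.

Let $f$ be affine on each triangle of the barycentric subdivision, with the following values. At boundary midpoints use $F$. At boundary barycenters use the average over the two neighboring boundary midpoints. At sites and interior barycenters use the value of $F$ on an adjacent edge. At an interior midpoint $m$, choose the value which makes the mean of $f$ on the corresponding edge of $\T$ equal to $F(m)$. Then 1 and 2 hold, and 3 follows from \eqref{CR} and $\int_t\bar\partial f=\frac1{2i}\oint_{\partial t}f\,dz$.
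\end{proof}

\begin{cor}\label{rsw}
Uniformly in $\T$, a rectangle of given aspect ratio has a crossing of a prescribed color with $\mathbf P$--probability bounded below. Consequently, for some $\eta\in(0,1]$, an annulus of radii $r<r'$ has a monochromatic crossing with probability at most $C(r/r')^\eta$. For fixed $r'/r$, the maximal number of disjoint such crossings has exponential tails.
\end{cor}
\begin{proof}
Take for $\Omega$ an annular sector of angle $3\pi/2$ and radii $r,kr$, with inner arc $ab$ and outer arc $cd$. Put $x=\mathbf P(ab\leftrightarrow cd)$. Then $\operatorname{Re}f=-\frac12$ on $bc$ and $\operatorname{Re}f\ge-\frac12+\frac32x$ on $da$. Integrating over circular arcs, part 2 of the lemma gives $x^2\log k\le C$. Fix $k$ so that $x\le1/2$.

By duality, a half--annulus of radii $r,kr$ centered on a given line contains a yellow arch with probability at least $1/2$. By Harris' inequality, such arches exist around $n$ points spaced $r$ apart with probability at least $2^{-n}$. Their base intervals cover the segment between the points. In a minimal subcover, consecutive arches intersect. This gives a path along the whole segment, within distance $kr$ of it, and proves the first claim. The others follow as usual from Harris circuits and the BK inequality.
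\end{proof}

\section{A Priori Estimates for Rims}

The next two lemmas apply in any triangulation which agrees with $\T$ on the region concerned.

\begin{lemma}\label{local}
Let $G_r(\gamma)$ be the event that $\gamma$ is a blue rim and all blue paths issuing from it into its right side stay within distance $r$ of it. This event is determined by the $(r+C)$--neighborhood of $\gamma$. Its conditional probability, given that $\gamma$ is a blue rim, is at least $1-C(\diam\gamma/r)^\eta$. It is also bounded away from zero when $\diam\gamma/r$ is bounded.
\end{lemma}
\begin{proof}
The sites to the right of $\gamma$ are conditioned on having no bypass, an event increasing in yellow. Apply Harris' inequality and Corollary \ref{rsw}. For the first bound use one annulus around $\gamma$. For the second use boundedly many annuli of size $r/10$.
\end{proof}

A rim has an \emph{$(h,r)$--pinch} at $z$ if it has two sites within distance $h$ of $z$ such that both arcs between them reach distance $r$ from $z$. To exclude pinches we use the familiar scheme of counting five--arm points and paying for a sixth arm. We need Reimer's two inequalities for fair colorings \cite{Re}:
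\[
\mathbf P(E\circ E')\le\mathbf P(E)\mathbf P(E'),\qquad\mathbf P(E\circ E')\le\mathbf P(E\cap\widetilde{E'}).
\]
Here $\circ$ denotes disjoint occurrence and the tilde exchanges the colors.

\begin{lemma}\label{pinch}
The $\mathbf P$--probability that some rim has an $(h,r)$--pinch at a point of a given square of side $r$ is at most $C(h/r)^{\eta/2}$.
\end{lemma}
\begin{proof}
We may assume that $h\ll r$, and that $z$ lies within $r/10$ of the center of a disc $D$ of radius $r/2$, made of cells. Let $S$ range over the discs of radius $4h$ centered at points of $h\mathbb Z^2$ in this central region. For a cluster $K$ of $D$, let $\overline K$ be $K$ together with its neighbors. Let $E_S$ be the event that some cluster $K$ meets $S$ and $\partial D$, and some monochromatic crosscut of $D$ avoids $\overline K$ and has an edge in $S$.

1. A pinch of a blue rim gives two disjoint arcs $\gamma_1,\gamma_2$ of the rim which are crosscuts of $D$ and are joined near $z$ by a segment avoiding the rim. This segment lies to the right of both or to the left of both.

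In the first case no blue path in $D$ joins $\gamma_1$ to $\gamma_2$, since it would contain a bypass. So a yellow crosscut separates them. This crosscut, $\gamma_2$ and one half of $\gamma_1$ witness $E_S$, and the other half of $\gamma_1$ is a further arm. In the second case the apex cluster provides a yellow arm to the right of each $\gamma_i$. The first of these, with $\gamma_1$ and $\gamma_2$, witnesses $E_S$, and the second is a further arm. By Reimer's first inequality it remains to prove
\begin{equation}\label{five}
\sum_S\mathbf P(E_S)\le C\log(r/h).
\end{equation}

2. The expected number of clusters joining the central region to $\partial D$ is bounded. Given that $K$ is one of them, the colors in $D'=D\setminus\overline K$ are fair and independent. We therefore fix $K$ and consider only discs $S$ meeting it. For a component $X$ of $D'\cap2S$, let $A_X$ be the event that a blue path in $D'$ joins $X\cap S$ to $\partial D$. A blue crosscut with an edge in $S$ implies $A_X\circ A_X$ for some $X$, and $\mathbf P(A_X\circ A_X)\le\mathbf P(A_X\cap\widetilde{A_X})$. Yellow crosscuts are treated in the same way.

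On $A_X\cap\widetilde{A_X}$, the two arms and a path in $X$ contain a crosscut with an odd number of color changes, all in $X$. One of its sides is free of $\overline K$. On that side an interface runs from $\partial D$ to $X$ within $D'$. Call $S$ \emph{reached} if such an interface exists for some $X$. The number of $X$ for which $A_X$ occurs is at most the number of disjoint crossings of $2S\setminus S$, which has exponential tails. Truncating it at $C\log(r/h)$, we see that \eqref{five} follows if the expected number of reached discs is bounded.

3. Explore the interface from a fixed point of $\partial D$, stopping at $\overline K$ or $\partial D$. Consider a time at which it first reveals a site of some $X$. Its past, a path through $X$ and a path in $\overline K$ form a crosscut of $D$. Apart from the last site, the revealed blue sites lie on one side of this crosscut and the revealed yellow sites on the other. Suppose the interface goes on to cross the annulus of radii $20h,kh$ about its current tip. It does so on one side of the crosscut, so it is bordered by a monochromatic crossing made of unrevealed sites. For a large constant $k$ this has conditional probability at most $1/2$.

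Hence, given that this interface arrives in the central region, the number of discs it reaches has bounded mean. The expected number of interfaces which arrive there is bounded as well.
\end{proof}

From now on the arrangement is periodic. Let $\mu$ be the $\mathbb P$--intensity per unit area of the rims in the plane, of both colors, modulo periods. For quantities $x_t$ attached to triangles, let $[x]$ be the mean of $\frac34\sum_tx_t$ per unit area. Thus $[|p|^2]-[|q|^2]=\sqrt3$.

\begin{defn}
The \emph{defect} at scale $r$, and its smoothed version, are
\[
\Delta(r)=[|q|^2]-\int_{\diam\le r}|Q|^2d\mu,\qquad
\Delta^*(r)=\frac1r+\Delta(r)+\int_{\diam\le r}\Big(\frac{\diam}r\Big)^\eta|Q|^2d\mu.
\]
A label is \emph{local} to a square $B$ if its tags lie in $B$ and its loop lies in $\frac32B$. Put
\[
W_B=\frac34\sum_{t\in B}|q_t|^2-\mathbf E\sum_{\lambda\text{ local to }B}|Q(\lambda)|^2 .
\]
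\end{defn}

\begin{lemma}\label{budget}
Let $B$ range over disjoint squares of side $r$. Let $\Gamma$ be any finite plane graph, with degrees at most three, which agrees with the dual of $\T$ in each $2B$. For constants $g_B$,
\[
\mathbf E\sum_{\lambda\text{ local to no }B}\Big|\sum_Bg_BQ^B(\lambda)\Big|^2=\sum_B|g_B|^2W_B .
\]
Moreover, $\Delta\ge0$ and $\mathbb EW_B\le Cr^2\Delta^*(r)$.
\end{lemma}
\begin{proof}
By Lemma \ref{orth}, the sum over all labels is $\frac34\sum_B|g_B|^2\sum_{t\in B}|q_t|^2$. The labels local to $B$ have the same law in $\Gamma$ as in $\T$, and subtracting them gives the identity. In particular $W_B\ge0$.

By Lemma \ref{local} and a count of the translates which fit in $B$, the intensity of the labels local to $B$ is at least $r^2(1-C(\diam/r)^\eta)\,d\mu$. The first term of $W_B$ has mean $r^2[|q|^2]+O(r)$. Letting $r\to\infty$ gives $\Delta(\infty)\ge0$, and the bound on $\mathbb EW_B$ follows as well.
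\end{proof}

We can now choose coordinates. Put $\chi=[pq]-\int UQ\,d\mu$.

\begin{lemma}\label{linear}
There is a map $\Lambda z=z-\beta\bar z$, with $|\beta|<1$, after which $\chi=0$. If the arrangement has $120^\circ$ rotational symmetry, we may take $\beta=0$.
\end{lemma}
\begin{proof}
The rotation multiplies $\chi$ by $\tau^2$, which proves the second claim. In general, write $\Delta=\Delta(\infty)$. The proof that $\Delta\ge0$ applies to the coefficients $q_t-\beta\overline{p_t}$ for any $\beta\in\mathbb C$. Since $|U|=|Q|$, it gives
\[
\Delta-2\operatorname{Re}(\bar\beta\chi)+|\beta|^2(\Delta+\sqrt3)\ge0.
\]
Hence $|\chi|^2\le\Delta(\Delta+\sqrt3)$, and so $2|\chi|<2\Delta+\sqrt3$. The map $\Lambda$ replaces $(p,q)$ by $(p-\beta\bar q,\,q-\beta\bar p)$. It therefore replaces $\chi$ by a positive multiple of $\chi-(2\Delta+\sqrt3)\beta+\bar\chi\beta^2$. By Rouch\'e's theorem this polynomial has a root in the unit disc.
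\end{proof}

\section{Decay of the Defect}

We work in the coordinates of Lemma \ref{linear}, rotated so that some period is horizontal.

\begin{prop}\label{decay}
There is $\kappa>0$ such that $\Delta^*(r)\le Cr^{-\kappa}$.
\end{prop}

The idea is as follows. If $\Delta$ is nearly constant over many scales around $w$, then on a cylinder of circumference $w$ the whole defect is carried by the non--contractible rims. A surgery shows that $Q$ is nearly deterministic on these, and $\chi=0$ then forces it to vanish.

It suffices to prove a power bound for $\Delta$. Suppose there is none. For each $n$, choose $r_n\ge n^2$ such that $r_n^{1/n}\Delta(r_n)$ exceeds both $1$ and $(1-\frac1n)\sup_{r\le r_n}r^{1/n}\Delta(r)$. Let $w=r_n/n+O(1)$ be a horizontal period, and put $\alpha=\Delta(r_n)$ and $\sigma=\sqrt\alpha\,w$. Limits in this section are taken as $n\to\infty$. For large $n$,
\begin{equation}\label{scale}
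\begin{gathered}
\Delta(xw)/\alpha\to1\ \text{ for each fixed }x>0,\qquad w^{-\eta/2}\le2\alpha\le C,\\
\Delta(r)\le2\alpha(w/r)^{\eta/2}\ \text{ for }r\le w.
\end{gathered}
\end{equation}
Summing over dyadic scales gives $\Delta^*(r)\le C\alpha(w/r)^{\eta/2}$ for $r\le w$.

For a square $B$, let $M_B$ be the largest value of $|Q^B(\lambda)|$ over all colored triangulations of the sphere which agree with ours in $3B$, and all their labels whose loop leaves $3B$. It depends only on the configuration in $3B$. If $B$ is divided into squares $B_i$, then $M_B\le\sum M_{B_i}$.

\begin{lemma}\label{moments}
If $B$ has side $r\le w$, then $\|M_B\|_{L^p(\mathbb P)}\le C_p\,\sigma_r$ for every $p<\infty$, where $\sigma_r=\sigma(r/w)^{3/4}$.
\end{lemma}
\begin{proof}
We first show that $M_B/\sigma_r$ is tight, uniformly in $B$ and $n$. Explore each interface entering $3B$ until it leaves $3B$ or reaches $2B$. Let $N$ be the number which reach $2B$. An exterior configuration pairs these by one of at most $2^N$ non--crossing pairings $\pi$. Delete from the dual graph everything outside $3B$ and all explored vertices outside $2B$. Join the $N$ tips by new edges according to $\pi$, and call the resulting plane graph $\Gamma^\pi$.

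Given $\T$ and the exploration, the unexplored interfaces together with the new edges form a uniform even subgraph of $\Gamma^\pi$, conditioned to contain the new edges. This condition has probability at least $2^{-N}$. Let $Y^2$ be the sum of $|Q^B|^2$ over all $\pi$ and all labels of $\Gamma^\pi$ whose loop uses a new edge. By Lemma \ref{budget}, the conditional mean of $Y^2$ is at most $4^NW_B$.

Take a label $(L,O)$ competing in $M_B$, and let $L^\pi$ be the corresponding loop in $\Gamma^\pi$. New edges outside $L^\pi$ stand for arcs of other loops. So each component of $\Gamma^\pi\setminus L^\pi$ lies in a single component of the original graph minus $L$. Hence $Q^B(L,O)$ is a sum of values of $Q^B$ on labels of $L^\pi$. Consecutive tags of the rim within $\frac32B$ belong to the same such label, because the triangles to the left of the rim connect them. So there are at most $N'+1$ terms, where $N'$ is the maximal number of disjoint monochromatic crossings of $\frac32B\setminus B$. Thus $M_B\le(N'+1)Y$. Tightness follows, since $N$ and $N'$ are tight and $\mathbb EW_B\le C\sigma_r^2$.

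Let $p\ge4$, and let $m(r)$ be the supremum of $\|M_B\|_p$ over squares of side $r$. Tightness and H\"older's inequality give $\mathbb EM_B\le C(\theta)\sigma_r+\theta\,m(r)$ for every $\theta>0$. Divide $B$ into $k^2$ equal squares. Their variables $M_{B_i}$ split into boundedly many independent families. Rosenthal's inequality \cite{Ro} states that $\|\sum X_i\|_p\le C_p\big(\sum\mathbb EX_i+(\sum\mathbb EX_i^p)^{1/p}\big)$ for independent $X_i\ge0$. It yields
\[
m(r)\le C_pk^2C(\theta)\,\sigma_{r/k}+C_p(k^{2/p}+k^2\theta)\,m(r/k).
\]
Choose $k$, and then $\theta$, so that the last coefficient is at most $\frac12k^{3/4}$. Then $m(r)/\sigma_r\le C+\frac12m(r/k)/\sigma_{r/k}$. At bounded scales $m(r)\le C\le C'\sigma_r$ by \eqref{scale}, and the lemma follows by induction.
\end{proof}

Now consider the model on the cylinder $\mathbb C/w\mathbb Z$. Let $\nu$ be the intensity of rims per height $w$, and $\mathcal N$ the set of non--contractible rims. The diameter of a contractible rim will mean that of its lift.

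Fix $\delta\in(0,1/2)$, and call a rim \emph{large} if it lies in $\mathcal N$ or has diameter above $\delta w$. Consider the large rims meeting a band of height $w$. By Corollary \ref{rsw}, their number, and their heights and diameters divided by $w$, have all moments bounded uniformly in $n$. Indeed, a rim cannot cross a circuit of the other color. Also, a directed edge lies on at most one rim, so many large rims, or one which winds many times, force many disjoint crossings of some annulus. Covering by squares of side $\delta w/10$ and using Lemma \ref{moments}, we get
\begin{equation}\label{UI}
\int_{\text{large}}\big(1+|Q/\sigma|^4\big)\,d\nu\le C(\delta).
\end{equation}
By Lemma \ref{pinch}, the $\nu$--mass of the large rims with an $(xw,yw)$--pinch, $y\le1/4$, is small whenever $y^{-2}(x/y)^{\eta/2}$ is small.

\begin{lemma}\label{cyl}
For each $\delta$, the integral of $|Q|^2$ over the large contractible rims is $o(\sigma^2)$. Moreover,
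\begin{equation}\label{three}
\int_{\mathcal N}|Q|^2d\nu=(1+o(1))\sigma^2,\qquad\int_{\mathcal N}UQ\,d\nu=o(\sigma w),\qquad\int_{\mathcal N}|U|^2d\nu\ge\int_{\mathcal N}|Q|^2d\nu.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{UI}, for small fixed $x$ we may discard the rims which have diameter above $w/x$ or an $(xw,w/4)$--pinch. The cost is an arbitrarily small multiple of $\sigma^2$. For any other large contractible rim, the $xw/3$--neighborhood of its lift embeds in the cylinder. Lemma \ref{local} then gives $d\nu\le C(x)w^2d\mu$. These rims contribute at most $C(x)w^2(\Delta(\delta w)-\Delta(w/x))$, which is $o(\sigma^2)$ by \eqref{scale}.

Next cap off a long cylinder, apply Lemma \ref{orth}, and divide by the length. This gives
\[
\int|Q|^2d\nu=w^2[|q|^2],\qquad\int UQ\,d\nu=w^2[pq],\qquad\int|U|^2d\nu=w^2[|p|^2].
\]
Since $U=-Q$ off $\mathcal N$, the last claim follows. For diameters at most $\delta w$, with $\delta$ small, Lemma \ref{local} gives $d\nu=w^2(1+O((\diam/w)^\eta))\,d\mu$. By \eqref{scale}, the error term integrates against $|Q|^2$ to $O(\delta^{\eta/2}\sigma^2)$. Subtracting the contractible rims and using $\chi=0$, we obtain
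\begin{align*}
\int_{\mathcal N}|Q|^2d\nu&=w^2\Delta(\delta w)+O(\delta^{\eta/2}\sigma^2)+o(\sigma^2),\\
\Big|\int_{\mathcal N}UQ\,d\nu\Big|&\le w^2\big(\Delta(\delta w)-\Delta(\infty)\big)+O(\delta^{\eta/2}\sigma^2)+o(\sigma^2).
\end{align*}
The difference $\Delta(\delta w)-\Delta(\infty)$ is both $O(\alpha)$ and $o(1)$, hence $o(\sqrt\alpha)$. As $\sigma\le Cw$ and $\delta$ is arbitrary, \eqref{three} follows.
\end{proof}

In the next proof two rims are joined at their extreme points, in the spirit of Madras' joining of polygons \cite{Ma}. Put $V=U+Q$, which equals $\pm w$ on $\mathcal N$.

\begin{lemma}\label{join}
There are numbers $\zeta=\zeta_n$ such that $\int_{\mathcal N}|Q-\zeta V|^2d\nu=o(\sigma^2)$.
\end{lemma}
\begin{proof}
Call a blue rim in $\mathcal N$ a \emph{floor} if its right side is below it, and a \emph{ceiling} otherwise. Then $V=w$ on floors and $V=-w$ on ceilings. Both families have $\nu$--mass bounded below, by Corollary \ref{rsw}: a non--contractible interface with blue above carries a floor, and one with blue below carries a ceiling. By color symmetry and \eqref{UI}, it suffices to show that $(Q(\gamma)+Q(\gamma'))/\sigma\to0$ in $\nu\otimes\nu$--measure, for floors $\gamma$ and ceilings $\gamma'$. Suppose instead that, for some $\theta>0$ and along a subsequence, the pairs with
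\begin{equation}\label{bad}
|Q(\gamma)+Q(\gamma')|>4\theta\sigma
\end{equation}
have mass at least $\theta$. We derive a contradiction in four steps.

1. Put $k=2+4/\eta$. For small $x>0$, let $y=x^{k^2}$ and $(\ell_1,\ell_2,\ell_3)=(xw,\,x^kw,\,yw)$. Constants below do not depend on $x$. Write $D_r$ for the disc of radius $r$ about $0$. Call a pair \emph{bad} if the following hold:
\begin{itemize}
\item it satisfies \eqref{bad};
\item neither rim has a $(2\ell_2,\ell_1)$--pinch or a $(4\ell_3,\ell_2)$--pinch;
\item a highest site of $\gamma$ is within $\ell_3/10$ of $-i\ell_3/4$, and a lowest site of $\gamma'$ is within $\ell_3/10$ of $i\ell_3/4$.
\end{itemize}
For small $x$, the pinches remove mass at most $\theta/2$. A floor is determined by the configuration on and below it, and a ceiling by that on and above it. By independence and periodicity, the expected number of bad pairs is at least $y^4/C$.

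2. Condition on $\T$ and on the presence of a given bad pair. Let $I$ be the segment joining its two extreme sites. Let $I'$ be a vertical segment at abscissa $w/2$ crossing the channel between $\gamma$ and $\gamma'$. With conditional probability at least $1/C$, both of the following occur:
\begin{itemize}
\item[(a)] No blue path strictly below $\gamma$ or strictly above $\gamma'$ crosses $D_{3\ell_3}\setminus D_{2\ell_3}$.
\item[(b)] Each of the two parts into which $I,I'$ cut the channel contains a blue path from $\gamma$ to $\gamma'$ within $D_{2\ell_2}\setminus D_{\ell_2}$.
\end{itemize}
For (a) use Harris' inequality. For (b), the colors in the channel are unconditioned, and the trace of a blue circuit in the annulus provides both paths. The number of bad pairs has bounded second moment. So with probability at least $y^8/C$ there is a bad pair satisfying (a) and (b). Choose one.

Let $\hat\gamma\subset\gamma$ and $\hat\gamma'\subset\gamma'$ be the arcs between the two paths in (b) which meet $I'$. With these paths they form a blue simple cycle $\gamma_0$. As there are no pinches, $\hat\gamma$ avoids $D_{4\ell_3}$ and $\gamma\setminus\hat\gamma\subset D_{\ell_1}$. The same holds for $\gamma'$.

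Consecutive apexes of $\hat\gamma$ are joined by the yellow boundary of the blue branches hanging from their common site. By (a), these branches avoid $D_{2\ell_3}$. So all apexes of $\hat\gamma$ lie in one yellow cluster $K$ of the complement of $D_{\ell_3}$. Define $K'$ likewise. In the full configuration, both are connected to apexes in $D_{\ell_3/2}$.

3. Condition instead on $\T$ and the colors outside $D_{\ell_3}$. Consider the yellow clusters of this exterior which cross $D_{3\ell_3}\setminus D_{2\ell_3}$. Call a pair of them \emph{unlikely} if the conditional probability that both are connected to $D_{\ell_3/2}$ is below $y^9$. The number of pairs has bounded mean. So the probability that some unlikely pair is connected in this way is at most $Cy^9$, and we discard this event.

Now resample the colors in $D_{\ell_3}$. By Harris' inequality, with conditional probability at least $y^9/C$, both $K$ and $K'$ reach $D_{\ell_3/2}$ and there is a yellow circuit in $D_{\ell_3}\setminus D_{\ell_3/2}$. Altogether, with probability at least $y^{17}/C$, we have a pair as in step 2 for which $K$ and $K'$ are connected after resampling.

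4. The cycle $\gamma_0$ is still blue. By $(*)$, the new configuration has a rim $\gamma^*$ which contains $\hat\gamma$ and $\hat\gamma'$ and does not enter the left side of $\gamma_0$. Any other site of $\gamma^*$ outside $D_{\ell_1}$ would lie strictly below $\gamma$ or strictly above $\gamma'$, say the former. Following $\gamma^*$ from it in both directions, we would meet $\gamma$ before $D_{2\ell_3}$, by (a). This would be a bypass of $\gamma$ in the old configuration, which is impossible.

So $\gamma^*$ agrees with $\gamma\cup\gamma'$ outside $D_{\ell_1}$. It is therefore contractible, and its diameter exceeds $w/4$. Let $B$ be the square of side $3\ell_1$ about $0$. Then
\[
|Q(\gamma^*)-Q(\gamma)-Q(\gamma')|\le2M_B^{\rm old}+M_B^{\rm new}.
\]
By Lemma \ref{moments}, $\mathbb P(M_B>\theta\sigma)\le C_px^{3p/4}$. Take $3p/4>17k^2$, and then fix $x$ small. With probability bounded below independently of $n$, the new configuration has a large contractible rim meeting $B$ with $|Q|>\theta\sigma$. This configuration has law $\mathbb P$, and heights divided by $w$ are tight. So such rims have $\nu$--mass bounded below, contrary to Lemma \ref{cyl}.
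\end{proof}

\begin{proof}[Proof of Proposition \ref{decay}]
In $L^2(\mathcal N,\nu)$ we have $Q=\zeta V+o(\sigma)$ and $U=(1-\zeta)V+o(\sigma)$, and $\nu(\mathcal N)$ is bounded above and below. The first relation in \eqref{three} shows that $|\zeta|w$ is comparable to $\sigma$. The third gives $|1-\zeta|\ge|\zeta|-o(1)$, so $|1-\zeta|\ge1/3$ for large $n$. Hence
\[
\Big|\int_{\mathcal N}UQ\,d\nu\Big|=|\zeta(1-\zeta)|\,w^2\nu(\mathcal N)+o(\sigma w)\ge\sigma w/C.
\]
This contradicts the second relation.
\end{proof}

\section{Extraction of Cardy's Formula}

It remains to combine Proposition \ref{decay} with the boundary values in Lemma \ref{obs}. We pass from $\mathbf T$ to a torus by reflection; elliptic functions serve a similar purpose in \cite{MNW}.

\begin{thm}\label{main}
Consider the flower model with any periodic arrangement and any $s\in[0,1/3]$. There are an orientation preserving real--linear map $\Lambda$ and constants $C,\kappa>0$ such that, for every $\e>0$ and every lattice rectangle $R$ at spacing $\e$,
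\[
|C_\e(R)-C_0(\Lambda R)|\le C\Big(\frac{\e}{\rho(\Lambda R)}\Big)^\kappa .
\]
If the arrangement has $120^\circ$ rotational symmetry, then $\Lambda$ is the identity.
\end{thm}
\begin{proof}
Take $\e=1$ and work in the coordinates of Lemma \ref{linear}. We may assume that $\rho$ is large. The exponent $\kappa$ may decrease from line to line. Let $f$ be given by Lemma \ref{obs}, and put $G=(\mathbb Ef)\circ\Phi^{-1}$. Then $G$ is continuous on $\overline{\mathbf T}$, fixes the vertices, and maps each side monotonically onto itself. By conformal invariance of the Dirichlet integral, $\int_{\mathbf T}|\nabla G|^2\le C$. By Lemma \ref{zigzag}, it suffices to prove $|G(z)-z|\le C\rho^{-\kappa}$ on $\partial\mathbf T$.

1. We claim that, for $\xi\in\mathbb R^2$,
\begin{equation}\label{fourier}
\Big|\int_{\mathbf T}e^{i\xi\cdot z}\,\bar\partial G\Big|\le C(1+|\xi|)\rho^{-\kappa}.
\end{equation}
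The integral equals $\mathbb E\int_\Omega g\,\bar\partial f$, where $g=e^{i\xi\cdot\Phi}\Phi'$. Take a grid of squares $B$ of side $r=\rho^{1/3}$, and keep those at distance at least $\rho^{2/3}$ from $\Omega^c$. Let $g_B$ be the value of $g$ at the center of $B$. Let $\tilde g$ equal $g_B$ on the triangles $t\in B$, and zero elsewhere.

By Koebe's distortion theorem, $|g-\tilde g|\le C(1+|\xi|)\rho^{-1/3}|\Phi'|$ on these triangles, and $\sum_Br^2|g_B|^2\le C$. For the remaining boundary layer, let $\varphi:\mathbb D\to\Omega$ be conformal with $\varphi(0)=\Phi^{-1}(0)$. Koebe's estimates give $\operatorname{dist}(\varphi(z),\partial\Omega)\ge\rho(1-|z|)^2/C$. Moreover, $\Phi\circ\varphi$ is a Schwarz--Christoffel map, H\"older with exponent $1/3$. So $\Phi$ sends the layer to within $C\rho^{-1/18}$ of $\partial\mathbf T$, and the integral of $|g|^2=|\Phi'|^2$ over the layer is at most $C\rho^{-1/18}$. Thus $\|g-\tilde g\|_2\le C(1+|\xi|)\rho^{-1/36}$, and by part 2 of Lemma \ref{obs} we may replace $g$ by $\tilde g$.

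A label with $Z_\infty\ne0$ is local to no square. Part 3 of Lemma \ref{obs} and Lemma \ref{budget} therefore give
\[
\Big|\int_\Omega\tilde g\,\bar\partial f\Big|=2\Big|\Big\langle\sum_Bg_BQ^B,Z_\infty\Big\rangle\Big|\le2\Big(\sum_B|g_B|^2W_B\Big)^{1/2}.
\]
The mean of the right side is at most $C\Delta^*(r)^{1/2}$. Now \eqref{fourier} follows from Proposition \ref{decay}.

2. The vector field $v(z)=G(z)-z$ is tangent to each side of $\mathbf T$. Reflection in the sides extends it to a continuous, doubly periodic field with bounded Dirichlet integral on the torus. The extension is equivariant under rotation by $120^\circ$, so its mean is zero. On each of the six triangles of a period cell, $\bar\partial v$ is a copy of $\bar\partial G$ or of its conjugate, times a constant of modulus one. So \eqref{fourier} bounds every Fourier coefficient of $v$ by $C\rho^{-\kappa}$. For every $N\geq1$ we get
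\[
\|v\|_2^2\le CN^2\rho^{-2\kappa}+CN^{-2}.
\]
Optimize in $N$ and use the trace inequality $\|v\|_{L^2(\partial\mathbf T)}^2\le C\|v\|_2\|v\|_{W^{1,2}}$. This gives $\|v\|_{L^2(\partial\mathbf T)}\le C\rho^{-\kappa}$. Finally, since $G$ is monotone on each side, $\sup_{\partial\mathbf T}|v|^3\le C\|v\|^2_{L^2(\partial\mathbf T)}$.
\end{proof}

\begin{cor}\label{cara}
Let $s\in[0,1/3]$, and let the arrangement be periodic with $120^\circ$ symmetry. Let $\Omega\ne\mathbb C$ be any simply connected domain with distinct prime ends $a,b,c,d$ in counterclockwise order. Let $R_\e$ be lattice rectangles whose uniformization maps converge locally uniformly on $\mathbb D$ to one of $\Omega$, with the preimages of the marked points converging to those of $a,b,c,d$. Then
\[
C_\e(R_\e)=C_0(R_\e)+O(\e^\kappa)\longrightarrow C_0(\Omega,a,b,c,d).
\]
\end{cor}
\begin{proof}
The preimage in $\mathbb D$ of $\Phi^{-1}(0)$ converges, so $\rho(R_\e)$ is bounded below by Koebe's theorem. Also, $C_0$ is a continuous function of the four preimages on $\partial\mathbb D$.
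\end{proof}

\begin{remark}
The equicontinuity obtained in \cite{BCL} for slit domains is pointwise in the slit. Theorem \ref{main} gives a uniform statement. For a symmetric arrangement, any two lattice rectangles $R,R'$ with $\rho\ge\rho_0$ satisfy
\[
|C_\e(R)-C_\e(R')|\le|C_0(R)-C_0(R')|+2C(\e/\rho_0)^\kappa,
\]
however rough their boundaries are.
\end{remark}

\end{document}
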